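\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=30mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ii}{\mathrm{I}}
\newcommand{\dif}{\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Discrete multiple polylogarithms and partial fractions]{A partial fraction proof of the discretized iterated integral expression of the multiple polylogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hirose, Matsusaka, and Seki found an identity of finite sums that discretizes the iterated integral expression of the multiple polylogarithm.
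We give a short direct proof of it.
Its two sides arise by grouping the terms of one explicit sum in two ways, and both groupings are evaluated by the partial fraction decomposition of $1/((y-a)(y-a-1)\cdots(y-b))$.
No connected sums, difference equations, or induction are needed.
\end{abstract}
\maketitle

% --------------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
% --------------------------------------------------------------------------
By an \emph{index} we mean a non-empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers.
Let $z_1,\dots,z_r$ be complex numbers with $|z_i|\geq 1$ and $(k_r,z_r)\neq(1,1)$, and put $z_{r+1}\coloneqq1$.
The \emph{multiple polylogarithm} is given both by a series and by an iterated integral (see \cite[Theorem~2.2]{G}):
\begin{equation}\label{eq:continuous}
\begin{split}
\Li_{\bk}(\bz)&\coloneqq\sum_{0<n_1<\cdots<n_r}\ \prod_{i=1}^{r}\frac{1}{n_i^{k_i}}\left(\frac{z_{i+1}}{z_i}\right)^{n_i}\\
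&=\int_{0<t_{1,1}<\cdots<t_{1,k_1}<\cdots<t_{r,1}<\cdots<t_{r,k_r}<1}\ \prod_{i=1}^r\frac{\dif t_{i,1}\cdots\dif t_{i,k_i}}{(z_i-t_{i,1})t_{i,2}\cdots t_{i,k_i}}.
\end{split}
\end{equation}
The case $z_1=\cdots=z_r=1$ is that of multiple zeta values.
There, Maesaka, Seki, and Watanabe \cite[Theorem~1.3]{MSW} showed that each truncation of the series is exactly equal to a Riemann sum of the integral.
Hirose, Matsusaka, and Seki extended this identity, known as the MSW formula, to arbitrary arguments.

To state their result, fix a positive integer $N$ and indeterminates $\bx=(x_1,\dots,x_r)$, and put $x_{r+1}\coloneqq1$.
Let $S_N(\bk)$ be the set of integer tuples $(n_{i,j})$ with
\[
0<n_{1,1}\leq\cdots\leq n_{1,k_1}<n_{2,1}\leq\cdots\leq n_{2,k_2}<\cdots<n_{r,1}\leq\cdots\leq n_{r,k_r}<N.
\]
The finite counterparts of the series and of the integral are the rational functions
\begin{align*}
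\widetilde{\Li}_{\bk}^{(N)}(\bx)&\coloneqq\sum_{0<n_1<\cdots<n_r<N}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\prod_{i=1}^{r}\frac{\binom{Nx_{i+1}-1}{n_i}}{\binom{Nx_i-1}{n_i}},\\
\ii_{\bk}^{(N)}(\bx)&\coloneqq\sum_{(n_{i,j})\in S_N(\bk)}\ \prod_{i=1}^r\frac{1}{(n_{i,1}-Nx_i)n_{i,2}\cdots n_{i,k_i}},
\end{align*}
where $\binom{y-1}{n}=(y-1)(y-2)\cdots(y-n)/n!$.

\begin{theorem}[{Hirose--Matsusaka--Seki~\cite[Theorem~1.2]{HMS}}]\label{thm:HMS}
The identity
\[
\widetilde{\Li}_{\bk}^{(N)}(\bx)=(-1)^r\,\ii_{\bk}^{(N)}(\bx)
\]
holds in $\mathbb{Q}(x_1,\dots,x_r)$ for every index $\bk=(k_1,\dots,k_r)$ and every positive integer $N$.
\end{theorem}

The MSW formula is the specialization $x_1=\cdots=x_r=1$.
For the passage back to \eqref{eq:continuous} as $N\to\infty$, see \cite[Section~2.4]{HMS}.

Two proofs of Theorem~\ref{thm:HMS} are given in \cite{HMS}.
The first, modeled on \cite{MSW}, joins the two sides by a chain of connected sums.
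One introduces a connector, verifies three identities for it, and applies them repeatedly to carry the index from one side to the other.
The second derives difference equations in $x_1$ for each side, in three cases, and concludes by induction on $k_1+\cdots+k_r$ and an inspection of poles.

Other treatments of the special case $x_1=\cdots=x_r=1$ also proceed one step at a time.
Bachmann \cite[Theorem~4.11]{B} presents the connected sum proof through generating series.
Yamamoto \cite[Section~3]{Y} extends that proof to Schur multiple harmonic sums, and Fan, Lin, and Yu \cite{FLY} express his transport identities by transfer matrices to obtain a cyclic version.
Yamamoto \cite[Section~5]{Y} also derives the MSW formula from an identity of Kawashima, by repeatedly transforming an infinite series with two-term partial fractions.

We avoid recursion altogether by writing down a sum that refines both sides.
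Let $T_{N,r}$ be the set of pairs of integer tuples $\bm=(m_1,\dots,m_r)$ and $\bn=(n_1,\dots,n_r)$ that interlace as
\[
0<m_1\leq n_1<m_2\leq n_2<\cdots<m_r\leq n_r<N.
\]
Throughout, $n_0\coloneqq0$ and $m_{r+1}\coloneqq N$.
To such a pair we attach the coefficient
\[
W(\bm,\bn)\coloneqq(N-1)!\,\prod_{i=1}^r\frac{(-1)^{n_i-m_i}}{(n_i-m_i)!}\,\prod_{i=0}^r\frac{1}{(m_{i+1}-n_i-1)!},
\]
which depends on neither $\bk$ nor $\bx$.
Our main result contains Theorem~\ref{thm:HMS}.

\begin{theorem}[A common expansion of the two sides]\label{thm:main}
For every index $\bk=(k_1,\dots,k_r)$ and every positive integer $N$,
\begin{equation}\label{eq:main}
\widetilde{\Li}_{\bk}^{(N)}(\bx)=\sum_{(\bm,\bn)\in T_{N,r}}W(\bm,\bn)\prod_{i=1}^r\frac{1}{(Nx_i-m_i)\,n_i^{k_i}}=(-1)^r\,\ii_{\bk}^{(N)}(\bx).
\end{equation}
\end{theorem}

The point is that, once either of $\bm$ and $\bn$ is fixed, the entries of the other range independently over $r$ intervals.
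The sum over each interval is a classical partial fraction decomposition.
Summing over $\bm$ gives the left-hand side, and summing over $\bn$ gives the right-hand side.
For instance, with $\bk=(k)$, $N=3$, and $y=3x_1$, the middle sum is
\[
\frac{2}{y-1}-\frac{2}{(y-1)2^k}+\frac{2}{(y-2)2^k}.
\]
Combining the last two terms, or else the first two, gives the two sides of
\[
\frac{2}{y-1}+\frac{1}{2^k}\cdot\frac{2}{(y-1)(y-2)}=\frac{1}{y-1}\left(1+\frac12+\cdots+\frac{1}{2^{k-1}}\right)+\frac{1}{y-2}\cdot\frac{1}{2^{k-1}}.
\]

The closest precedent we know is the last step of the second proof in \cite[Section~3.3]{HMS}.
It uses the existence of a partial fraction decomposition in $x_1$ for the difference of the two sides, and deduces from the difference equations that the coefficients vanish.
Here the coefficients of each side are computed directly, in all variables at once.
To our knowledge, the expansion \eqref{eq:main} has not appeared before.

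Section~\ref{sec:proof} contains the whole proof and relies on no outside result.
Section~\ref{sec:misc} records two by-products, a symmetric form of the identity and a $q$-analogue.

% --------------------------------------------------------------------------
\section{Proof of Theorem~\ref{thm:main} by using partial fractions}\label{sec:proof}
% --------------------------------------------------------------------------
\subsection{A classical decomposition}
% --------------------------------------------------------------------------
The following lemma is not new.
The case $a=1$ of \eqref{eq:coeff} is Dilcher's identity \cite{D}, and identities of this kind are derived from partial fractions in \cite{Z,GZ}.

\begin{lemma}\label{lem:pf}
For positive integers $a\leq b$ and $k$, and an indeterminate $y$, we have
\begin{align}
\prod_{l=a}^b\frac{1}{y-l}&=\sum_{m=a}^b\frac{(-1)^{b-m}}{(m-a)!\,(b-m)!}\cdot\frac{1}{y-m},\label{eq:pf}\\
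\sum_{a\leq l_2\leq\cdots\leq l_k\leq b}\frac{1}{l_2\cdots l_k}&=\frac{b!}{(a-1)!}\sum_{n=a}^b\frac{(-1)^{n-a}}{(n-a)!\,(b-n)!}\cdot\frac{1}{n^k},\label{eq:coeff}
\end{align}
where the left-hand side of \eqref{eq:coeff} is $1$ if $k=1$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:pf} is the partial fraction decomposition of its left-hand side, whose residue at $y=m$ is $\prod_{l\neq m}(m-l)^{-1}$.
Multiplying it by $\prod_{l=a}^b(-l)$ gives
\begin{equation}\label{eq:pf2}
\prod_{l=a}^b\frac{1}{1-y/l}=\frac{b!}{(a-1)!}\sum_{n=a}^b\frac{(-1)^{n-a}}{(n-a)!\,(b-n)!}\cdot\frac{1}{n-y}.
\end{equation}
Expanding in geometric series and taking the coefficient of $y^{k-1}$ gives \eqref{eq:coeff}.
\end{proof}

% --------------------------------------------------------------------------
\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
% --------------------------------------------------------------------------
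Write $y_i\coloneqq Nx_i$, so that $y_{r+1}=N$.

\begin{proof}[Proof of the first equality]
Fix $0<n_1<\cdots<n_r<N$.
We cancel common factors and then apply \eqref{eq:pf} with $(a,b)=(n_{i-1}+1,n_i)$:
\begin{align*}
\prod_{i=1}^{r}\frac{\binom{y_{i+1}-1}{n_i}}{\binom{y_i-1}{n_i}}
&=\frac{(N-1)!}{(N-n_r-1)!}\prod_{i=1}^r\ \prod_{n_{i-1}<l\leq n_i}\frac{1}{y_i-l}\\
&=\frac{(N-1)!}{(N-n_r-1)!}\prod_{i=1}^r\ \sum_{n_{i-1}<m_i\leq n_i}\frac{(-1)^{n_i-m_i}}{(m_i-n_{i-1}-1)!\,(n_i-m_i)!}\cdot\frac{1}{y_i-m_i}\\
&=\sum_{\bm\,:\,(\bm,\bn)\in T_{N,r}}\frac{W(\bm,\bn)}{(y_1-m_1)\cdots(y_r-m_r)}.
\end{align*}
Now divide by $n_1^{k_1}\cdots n_r^{k_r}$ and sum over $\bn$.
\end{proof}

\begin{proof}[Proof of the second equality]
Fix $0<m_1<\cdots<m_r<N$.
The terms of $(-1)^r\,\ii_{\bk}^{(N)}(\bx)$ with $n_{i,1}=m_i$ for all $i$ add up to $\prod_{i=1}^r(y_i-m_i)^{-1}$ times the following product, to which we apply \eqref{eq:coeff} with $(a,b)=(m_i,m_{i+1}-1)$:
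\begin{align*}
&\prod_{i=1}^r\ \sum_{m_i\leq n_{i,2}\leq\cdots\leq n_{i,k_i}<m_{i+1}}\frac{1}{n_{i,2}\cdots n_{i,k_i}}\\
&\qquad=\frac{(N-1)!}{(m_1-1)!}\prod_{i=1}^r\ \sum_{m_i\leq n_i<m_{i+1}}\frac{(-1)^{n_i-m_i}}{(n_i-m_i)!\,(m_{i+1}-n_i-1)!}\cdot\frac{1}{n_i^{k_i}}\\
&\qquad=\sum_{\bn\,:\,(\bm,\bn)\in T_{N,r}}\frac{W(\bm,\bn)}{n_1^{k_1}\cdots n_r^{k_r}}.
\end{align*}
Here the prefactors $(m_{i+1}-1)!/(m_i-1)!$ have multiplied to $(N-1)!/(m_1-1)!$.
Now divide by $(y_1-m_1)\cdots(y_r-m_r)$ and sum over $\bm$.
\end{proof}

This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:HMS}.

\begin{remark}
The proof treats $y_1,\dots,y_r$ as free variables.
Using it with $N+1$ in place of $N$, and with $y_i=Nx_i$ for $i\leq r$, gives the variant \cite[Theorem~2.1]{HMS}, in which the summation variables may reach $N$.
\end{remark}

% --------------------------------------------------------------------------
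\section{Miscellaneous}\label{sec:misc}
% --------------------------------------------------------------------------
\subsection{A symmetric form}
% --------------------------------------------------------------------------
The two computations in Section~\ref{subsec:proof} are mirror images.
Indeed, the reflection $(m_i,n_i)\mapsto(N-n_{r+1-i},N-m_{r+1-i})$ preserves both $T_{N,r}$ and $W$.
To see the effect on Theorem~\ref{thm:HMS}, multiply it by $t_1^{k_1-1}\cdots t_r^{k_r-1}$ and sum over $k_1,\dots,k_r\geq1$.
The result is the identity of rational functions
\begin{align*}
&\sum_{0<n_1<\cdots<n_r<N}\ \prod_{i=1}^r\Biggl(\frac{1}{n_i-t_i}\prod_{n_{i-1}<l\leq n_i}\frac{N-l}{y_i-l}\Biggr)\\
&\qquad=\sum_{0<m_1<\cdots<m_r<N}\ \prod_{i=1}^r\Biggl(\frac{1}{y_i-m_i}\prod_{m_i\leq l<m_{i+1}}\frac{l}{l-t_i}\Biggr),
\end{align*}
whose sides are exchanged by $(y_i,t_i)\mapsto(N-t_{r+1-i},N-y_{r+1-i})$.
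Thus the discrete series and the discrete integral are two partial fraction decompositions of one rational function, the former in the $t_i$ and the latter in the $y_i$.

% --------------------------------------------------------------------------
\subsection{A \texorpdfstring{$q$}{q}-analogue}
% --------------------------------------------------------------------------
Let $q$ be an indeterminate.
Put $[l]\coloneqq(1-q^l)/(1-q)$ for $l\in\mathbb{Z}$ and $[d]!\coloneqq[1][2]\cdots[d]$ for $d\geq0$.
We regard the symbols $q^{y},q^{y_1},\dots,q^{y_r}$ as further indeterminates and write $[y-l]\coloneqq(1-q^yq^{-l})/(1-q)$.

\begin{theorem}\label{thm:q}
For every index $\bk=(k_1,\dots,k_r)$ and every positive integer $N$,
\begin{align*}
&\sum_{0<n_1<\cdots<n_r<N}\ \prod_{i=1}^r\Biggl(\frac{q^{(k_i-1)n_i}}{[n_i]^{k_i}}\prod_{n_{i-1}<l\leq n_i}\frac{[N-l]}{[y_i-l]}\Biggr)\\
&\qquad=\sum_{(n_{i,j})\in S_N(\bk)}\ \prod_{i=1}^r\Biggl(\frac{1}{[y_i-n_{i,1}]}\prod_{j=2}^{k_i}\frac{q^{n_{i,j}}}{[n_{i,j}]}\Biggr).
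\end{align*}
\end{theorem}

\begin{proof}
Put $\varepsilon(d)\coloneqq(-1)^dq^{d(d+1)/2}$, so that $[-1][-2]\cdots[-d]=[d]!/\varepsilon(d)$.
We have $[y-l]=[m-l]$ at $q^y=q^m$, and $[l]-tq^l=[l-n]$ at $t=q^{-n}[n]$.
Hence partial fractions in $q^y$ and in $t$ give the following analogues of \eqref{eq:pf} and \eqref{eq:pf2}:
\begin{align*}
\prod_{l=a}^b\frac{1}{[y-l]}&=\sum_{m=a}^b\frac{\varepsilon(b-m)}{[m-a]!\,[b-m]!}\cdot\frac{1}{[y-m]},\\
\prod_{l=a}^b\frac{1}{1-tq^l/[l]}&=\frac{[b]!}{[a-1]!}\sum_{n=a}^b\frac{\varepsilon(n-a)}{[n-a]!\,[b-n]!}\cdot\frac{1}{[n]-tq^n}.
\end{align*}
On the left-hand side of the theorem, apply the first formula with $(a,b)=(n_{i-1}+1,n_i)$.
On the right-hand side, fix $m_i=n_{i,1}$ and use the coefficient of $t^{k_i-1}$ in the second formula with $(a,b)=(m_i,m_{i+1}-1)$.
As in Section~\ref{subsec:proof}, both sides become
\[
[N-1]!\sum_{(\bm,\bn)\in T_{N,r}}\ \prod_{i=1}^r\frac{\varepsilon(n_i-m_i)\,q^{(k_i-1)n_i}}{[n_i-m_i]!\,[y_i-m_i]\,[n_i]^{k_i}}\ \prod_{i=0}^r\frac{1}{[m_{i+1}-n_i-1]!}.\qedhere
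\]
\end{proof}

Setting $q^{y_i}=q^N$ for all $i$ recovers Tsuruta's $q$-analogue of the MSW formula \cite{T}, in the form stated in \cite[Theorem~1.3]{TT}.

% --------------------------------------------------------------------------
\end{document}
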